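\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title[Ball-covering property of Lipschitz spaces]{A metric characterization of the ball-covering property for spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
A Banach space has the ball-covering property (BCP) if countably many open balls, each missing the origin, cover its unit sphere. Let $M$ be a complete metric space. We determine when the Lipschitz space $\Lip(M)$ has the BCP. This happens if and only if $M$ is separable and any two of its points are joined by chains which, up to an arbitrarily small total length, jump only across gaps of $M$. We also compute the ball-covering index of $\Lip(M)$ from the metric, show that its possible values are exactly $-1$ and the numbers in $[0,1]$, and characterize the BCP of the vector-valued space $\Lip(M,Y)$. In particular, $\Lip(M)$ has the BCP whenever $M$ is a closed Lebesgue null set which affinely spans $\R^n$. For compact $M$ we give metric characterizations of the strong and the uniform BCP, and we show that the three properties are pairwise different.
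\end{abstract}

\maketitle

\section{Introduction}

The unit sphere of a nonseparable Banach space cannot be covered by countably many small balls, but it may be covered by countably many balls that avoid the origin. Following Cheng \cite{C}, a Banach space $X$ has the \textit{ball-covering property} (\textit{BCP}) if its unit sphere lies in a countable union of open balls not containing $0$. Luo and Zheng \cite{LZ} introduced two stronger versions. The space has the \textit{strong ball-covering property} (\textit{SBCP}) if the radii can be taken bounded. It has the \textit{uniform ball-covering property} (\textit{UBCP}) if, in addition, all the balls miss a fixed neighborhood of $0$.

A quantitative version is due to Guirao, Lissitsin and Montesinos \cite{GLM}. For $-1\le\alpha<1$, the space $X$ has the \textit{$\alpha$-BCP} if there is a sequence $(x_n)$ in $X$ such that every unit vector $x$ satisfies $\|x_n-x\|<\|x_n\|-\alpha$ for some $n$. Thus the BCP is the $0$-BCP. The \textit{ball-covering index} $\bc(X)$ is the supremum of these $\alpha$, with $\bc(X)=-1$ if there are none.

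These properties depend on the norm. Cheng, Cheng and Liu \cite{CCL} renormed $\ell_\infty$ so that it loses the BCP, while Fonf and Zanco \cite{FZ} showed that every space with a $w^*$-separable dual can be renormed to have it. For a function space with its natural norm, one therefore looks for a criterion in terms of the underlying structure. For continuous functions this was found by Liu, Liu, Lu and Zheng \cite{LLLZ}: $C_0(K)$ has the BCP exactly when $K$ has a countable $\pi$-basis.

Much less is known about the space $\Lip(M)$ of Lipschitz functions on a complete metric space $M$, which is the dual of the Lipschitz-free space $\cF(M)$. If $M$ is a length space, then $\bc(\Lip(M))=-1$ by \cite{GPR,CLL}. Langemets, M\~ottus and Saealle \cite{LMS}, extending a result of \cite{GLM}, proved that for separable $X$ one has $\bc(X^*)=1$ if and only if the unit ball of $X$ is slicely countably determined (SCD). For separable $M$, this gives index $1$ when the unit ball of $\cF(M)$ is the closed convex hull of its denting points, and by \cite{AGPP} this includes purely $1$-unrectifiable $M$. They also proved that $\Lip(M)$ has the UBCP for separable ultrametric and H\"older spaces, and that it has the BCP but not the UBCP for the circle with the chordal metric. Related results are in \cite{MPSS}, and the predual $\cF(M)$ is studied in \cite{APPP}. These results leave the general problem open.\\

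\noindent
{\bf Question 1:} {\it For which metric spaces $M$ does $\Lip(M)$ have the BCP? Can its ball-covering index be read off from the metric}?\\

The obvious candidates are not the right ones. The space $\Lip([0,1])=L_\infty[0,1]$ fails the BCP, but we shall see that the property appears as soon as one point of the plane, off the line, is added to the segment. What matters is how the following pairs of points connect the space.

\begin{defn}\label{def:gap}
A pair $(p,q)$ of distinct points of $M$ is a \textit{gap} if for every $\varepsilon>0$ there is $\delta>0$ such that, for $z\in M$,
\[
d(p,z)+d(z,q)<d(p,q)+\delta\quad\Longrightarrow\quad \min\{d(p,z),d(z,q)\}<\varepsilon .
\]
The set of gaps is denoted by $G$.
\end{defn}

This condition is due to Aliaga and Guirao \cite{AG}. If $M$ is compact, or is a closed subset of $\R^n$, it says that no $z\in M\setminus\{p,q\}$ satisfies $d(p,z)+d(z,q)=d(p,q)$.

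A \textit{chain} from $x$ to $y$ is a finite sequence $x=z_0,z_1,\dots,z_n=y$ in $M$ with consecutive terms distinct. Its \textit{steps} are the pairs $(z_{i-1},z_i)$, and its \textit{length} is $\sum_i d(z_{i-1},z_i)$.

\begin{defn}\label{def:conn}
Let $\Gamma$ be a symmetric set of pairs of distinct points. We call $M$ \textit{$\Gamma$-connected} if, for all $x\ne y$ and $\varepsilon>0$, there is a chain from $x$ to $y$ whose steps outside $\Gamma$ have total length less than $\varepsilon$. We let $\lambda(\Gamma)\in[1,\infty]$ be the infimum of those $L\ge1$ for which such a chain can always be chosen with length at most $L\,d(x,y)$.
\end{defn}

Our first aim is a complete answer to Question 1. In Section 2 we prove that $\Lip(M)$ has the BCP if and only if $M$ is separable and $G$-connected. We also prove that
\[
\bc(\Lip(M))=1/\lambda(G)
\]
whenever $M$ is separable and is not a length space. As consequences we characterize the BCP of vector-valued Lipschitz spaces, show that the sufficient condition of \cite{LMS} for index $1$ is necessary, and obtain the BCP for closed null sets which affinely span $\R^n$.

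The example of the circle shows that the stronger properties need different criteria.\\

\noindent
{\bf Question 2:} {\it For which compact metric spaces $M$ does $\Lip(M)$ have the SBCP, and for which does it have the UBCP}?\\

Both parts are answered in Section 3. There the role of the gaps is taken by the pairs whose distance does not drop when very short steps are charged at a discount. We end with examples which separate the three properties and realize every value of the index in $[0,1]$. Compactness is used in these two characterizations, and we do not claim them for general $M$.

All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and $B^\circ(x,r)$ for an open ball. Throughout, $(M,d)$ is a complete metric space with at least two points and a base point $0$. Completeness is no restriction, since passing to the completion does not change the Lipschitz space. For a function $f$ on $M$ and $x\neq y$ we put
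\[
f[x,y]=\frac{f(x)-f(y)}{d(x,y)} .
\]
The space $\Lip(M,Y)$ consists of the Lipschitz maps $f:M\to Y$ with $f(0)=0$, normed by $\|f\|=\sup_{x\ne y}\|f[x,y]\|$, and $\Lip(M)=\Lip(M,\R)$. The molecule $m_{x,y}\in S_{\cF(M)}$ is given by $\langle f,m_{x,y}\rangle=f[x,y]$. For a symmetric set $\Gamma$ of pairs we use the seminorm
\[
|f|_\Gamma=\sup_{(p,q)\in\Gamma}f[p,q],\qquad |f|_\emptyset=0 .
\]
If $\sigma$ is a pseudometric on $M$, then $L(\sigma)$ denotes the set of real functions $f$ with $f(0)=0$ and $|f(x)-f(y)|\le\sigma(x,y)$ for all $x,y$.

\section{Metric Characterization and $\Lip(M,Y)$}

We shall use the following description of denting points. It combines the characterization of the preserved extreme points of $B_{\cF(M)}$ in \cite{AG} with the fact that these points are denting \cite{GPPR}.

\begin{lemma}[\cite{AG,GPPR}]\label{lem:dent}
The denting points of $B_{\cF(M)}$ are exactly the molecules $m_{p,q}$ with $(p,q)\in G$. Thus, for every gap $(p,q)$ and $j\in\N$, there are $g\in S_{\Lip(M)}$ and $\delta>0$ such that the slice
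\[
\{\mu\in B_{\cF(M)}:\langle g,\mu\rangle>1-\delta\}
\]
contains $m_{p,q}$ and has diameter less than $1/j$.
\end{lemma}

The next lemma translates Definition \ref{def:conn} into the language of functions.

\begin{lemma}\label{lem:chain}
Let $\Gamma$ be a symmetric set of pairs of distinct points.
\begin{enumerate}
\item[(a)] $M$ is $\Gamma$-connected if and only if $|f|_\Gamma>0$ for all $f\in S_{\Lip(M)}$.
\item[(b)] $\inf\{|f|_\Gamma:f\in S_{\Lip(M)}\}=1/\lambda(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a chain from $x$ to $y$ has length $\ell$, and that its steps outside $\Gamma$ have total length less than $\varepsilon$. Then
\[
|f(x)-f(y)|\le \ell\,|f|_\Gamma+\varepsilon\|f\| .
\]
This gives the direct implication in (a) and the inequality $\ge$ in (b).

For $0\le t\le1$, charge each step in $\Gamma$ at $t$ times its length and every other step at its full length. Let $\rho_t(x,y)$ be the infimum of the costs of the chains from $x$ to $y$. This is a pseudometric. For fixed $y$, the function $f_t=\rho_t(\cdot,y)-\rho_t(0,y)$ satisfies $\|f_t\|\le1$ and $|f_t|_\Gamma\le t$.

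If $M$ is not $\Gamma$-connected, then $\rho_0(x,y)>0$ for some $x,y$. Hence $f_0\ne0$ and $|f_0|_\Gamma=0$, which proves (a).

The inequality $\le$ in (b) is trivial if $\lambda(\Gamma)=1$. Otherwise let $1\le L<\lambda(\Gamma)$. There are $x\ne y$ and $\varepsilon>0$ such that every chain from $x$ to $y$ either has length greater than $L\,d(x,y)$, or has steps outside $\Gamma$ of total length at least $\varepsilon$. Choose $0<t\le1$ with $tL\,d(x,y)\le\varepsilon$. Then $\rho_t(x,y)\ge tL\,d(x,y)$. So $\|f_t\|\ge tL$ and $|f_t|_\Gamma/\|f_t\|\le1/L$.
\end{proof}

A nonzero $g\in\Lip(M)$ is called \textit{local} if there are pairs $(x_k,y_k)$ with $d(x_k,y_k)\to0$ and $g[x_k,y_k]\to\|g\|$. The principle that slices given by non-local functions contain denting points appears in the work of Veeorg \cite{V} on Daugavet points. We include a short proof of the form that we need.

\begin{lemma}\label{lem:local}
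If a nonzero $g\in\Lip(M)$ is not local, then $|g|_G=\|g\|$.
\end{lemma}

\begin{proof}
Assume $\|g\|=1$. There are $r>0$ and $0<\delta<1$ such that $g[x,y]\le1-\delta$ whenever $0<d(x,y)<r$. The set $E=\{(x,y):d(x,y)\ge r\}$ is closed in $M\times M$, so it is complete.

Fix $0<\eta<\delta$ and a pair with $g[x_0,y_0]>1-\eta$. This pair lies in $E$. Choose $\varepsilon>0$ so small that the function
\[
\Phi(x,y)=g[x,y]-\varepsilon\, d(x,y)
\]
satisfies $\Phi(x_0,y_0)>1-\eta$. It is continuous and bounded above on $E$. By Ekeland's variational principle there is $(p,q)\in E$ with $\Phi(p,q)\ge\Phi(x_0,y_0)$ and
\begin{equation}\label{eq:ek}
\Phi(x,y)\le\Phi(p,q)+\frac{\varepsilon}{2}\big(d(x,p)+d(y,q)\big),\qquad (x,y)\in E .
\end{equation}
In particular $g[p,q]>1-\eta$. It remains to show that $(p,q)$ is a gap.

If it is not, there are points $z_n\ne p,q$ with $d(p,z_n)\to a>0$, $d(z_n,q)\to b>0$ and $a+b=d(p,q)$. We have
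\[
\max\{g[p,z_n],g[z_n,q]\}\ge\frac{g(p)-g(q)}{d(p,z_n)+d(z_n,q)}\longrightarrow g[p,q].
\]
The two cases being symmetric, we may pass to a subsequence and assume $\liminf_n g[p,z_n]\ge g[p,q]$. Since $g[p,q]>1-\delta$, the pair $(p,z_n)$ lies in $E$ for large $n$. Moreover,
\[
\liminf_n\Phi(p,z_n)\ge g[p,q]-\varepsilon a=\Phi(p,q)+\varepsilon b .
\]
On the other hand, \eqref{eq:ek} gives $\limsup_n\Phi(p,z_n)\le\Phi(p,q)+\varepsilon b/2$. This is a contradiction.
\end{proof}

The following lemma produces the functions that escape a proposed covering. It reverses slopes on countably many sequences of short pairs at once. The pseudometric $\sigma$ ensures that no new slopes are created on the pairs we want to protect.

\begin{lemma}\label{lem:pert}
Let $\sigma\le d$ be a pseudometric, $f\in L(\sigma)$ and $\varepsilon>0$. For each $n$ in a countable set, let $(x_{n,k},y_{n,k})_k$ be pairs of distinct points with $d(x_{n,k},y_{n,k})\to0$ as $k\to\infty$. Then there is $u\in L(\sigma)$ with $\sup_M|u-f|<\varepsilon$ such that, for every $n$,
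\begin{equation}\label{eq:pert}
\liminf_{k\to\infty}\Big(u[x_{n,k},y_{n,k}]+\frac{\sigma(x_{n,k},y_{n,k})}{d(x_{n,k},y_{n,k})}\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the set of all $u:M\to\R$ such that $u-f$ is bounded and $|u(x)-u(y)|\le\sigma(x,y)$ for all $x,y$. It is complete in the uniform metric. For $u\in Z$ the expression in parentheses in \eqref{eq:pert} is nonnegative. Let $O_{n,j}$ be the open set of those $u\in Z$ for which it is less than $1/j$ for some $k\ge j$.

We claim that $O_{n,j}$ is dense. Given $u\in Z$ and $x\ne y$, put
\[
\tilde u(z)=\max\{u(z),\,u(x)+\sigma(x,y)-\sigma(z,y)\}.
\]
Since $u(z)\ge u(x)-\sigma(x,y)-\sigma(z,y)$, we have $0\le\tilde u-u\le2d(x,y)$. Thus $\tilde u\in Z$. Also $\tilde u(x)=u(x)$ and $\tilde u(y)=u(x)+\sigma(x,y)$. Taking $(x,y)=(x_{n,k},y_{n,k})$ with $k$ large proves the claim.

By the Baire category theorem there is $u\in\bigcap_{n,j}O_{n,j}$ with $\sup_M|u-f|<\varepsilon/2$. Then $u-u(0)$ is as required.
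\end{proof}

We shall mostly apply this with $\|f\|=1$ and $\sigma(x,y)=|f(x)-f(y)|$. Let $0<\varepsilon<1$. If $u$ is uniformly close enough to $f$, then $\|u\|>1-\varepsilon$. So $v=u/\|u\|$ is a unit vector satisfying
\begin{equation}\label{eq:v}
|v|_\Gamma\le\frac{|f|_\Gamma}{1-\varepsilon}\quad\text{for all }\Gamma,
\qquad
\liminf_{k\to\infty}v[x_{n,k},y_{n,k}]\le0\quad\text{for all }n .
\end{equation}

\begin{thm}\label{thm:main}
Let $M$ be a complete metric space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lip(M)$ has the BCP;
\item[(ii)] $M$ is separable and $G$-connected;
\item[(iii)] $\cF(M)$ is separable and is the closed linear span of the denting points of its unit ball.
\end{enumerate}
Moreover,
\[
\bc(\Lip(M))=
\begin{cases}
-1 & \text{if $M$ is a length space,}\\
1/\lambda(G) & \text{if $M$ is separable and not a length space,}\\
0 & \text{otherwise.}
\end{cases}
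\]
\end{thm}

\begin{proof}
(ii)$\Leftrightarrow$(iii) follows from Lemma \ref{lem:dent}, Lemma \ref{lem:chain}(a) and the Hahn--Banach theorem. We prove the remaining implications in a quantitative form.

(i)$\Rightarrow$(ii): Let $0\le\alpha<1$ and suppose that
\[
S_{\Lip(M)}\subset\bigcup_{n}B^\circ(g_n,\|g_n\|-\alpha),
\]
where we may assume that each $g_n$ is nonzero. There is a countable set $A\ni0$ such that every $g_n|_A$ has Lipschitz constant $\|g_n\|$. If $A$ were not dense, a multiple $f$ of $\dist(\cdot,A)$ would be a unit vector with $\|g_n-f\|\ge\|g_n\|$ for all $n$. Hence $M$ is separable.

Now fix $f\in S_{\Lip(M)}$ and $0<\varepsilon<1$. For each $n$ such that $g_n$ is local, choose pairs with $d(x_{n,k},y_{n,k})\to0$ and $g_n[x_{n,k},y_{n,k}]\to\|g_n\|$. Let $v$ be a unit vector satisfying \eqref{eq:v} for these pairs. Then $\|g_n-v\|\ge\|g_n\|$ whenever $g_n$ is local. So $v$ belongs to a ball whose center $g_n$ is not local. By Lemma \ref{lem:local},
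\[
\|g_n\|-\alpha>\|g_n-v\|\ge|g_n|_G-|v|_G=\|g_n\|-|v|_G .
\]
Therefore $|f|_G\ge(1-\varepsilon)|v|_G>(1-\varepsilon)\alpha$. By Lemma \ref{lem:chain}, $M$ is $G$-connected and
\begin{equation}\label{eq:upper}
\alpha\le1/\lambda(G).
\end{equation}

(ii)$\Rightarrow$(i): Here we use the slicing argument of \cite{GLM,LMS}. Let $-1\le\alpha<1$ and let $D$ be a countable set of gaps. We claim that the set
\begin{equation}\label{eq:set}
\{f\in S_{\Lip(M)}: f[p,q]>\alpha\text{ for some }(p,q)\in D\}
\end{equation}
is covered by countably many balls of the form $B^\circ(w,\|w\|-\alpha)$.

For each $(p,q)\in D$ and $j\in\N$, take $g$ and $\delta$ from Lemma \ref{lem:dent}, and use the center $w=Ng$ with $N=2/\delta$. Let $f$ be a unit vector with $f[p,q]>\alpha$, and choose $j$ with $f[p,q]-1/j>\alpha$. If $g[x,y]>1-\delta$, then $\|m_{x,y}-m_{p,q}\|<1/j$, and so
\[
(Ng-f)[x,y]\le N-\big(f[p,q]-1/j\big).
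\]
For all other pairs, $(Ng-f)[x,y]\le N(1-\delta)+1=N-1$. Hence $\|Ng-f\|<N-\alpha$, which proves the claim.

If $M$ is separable, we can take $D$ dense in $G$. For $\alpha\ge0$ the set \eqref{eq:set} then contains every unit vector with $|f|_G>\alpha$. By Lemma \ref{lem:chain}, we get the BCP if $M$ is $G$-connected, and the $\alpha$-BCP if $0\le\alpha<1/\lambda(G)$.

It remains to compute the index. Suppose first that there is a gap $(p,q)$. Then $M$ is not a length space, because length spaces have approximate midpoints. The claim, with $D=\{(p,q),(q,p)\}$, gives the $\alpha$-BCP for every $\alpha<0$. So the index is at least $0$. If $M$ is not separable, the BCP fails and the index is $0$. If $M$ is separable, the index is $1/\lambda(G)$ by \eqref{eq:upper} and the preceding paragraph.

Suppose finally that $G=\emptyset$. By Lemma \ref{lem:local} every nonzero function is local, and a complete metric space with this property is a length space \cite{GPR}. In this case the value $-1$ is known \cite{CLL}, and it also follows from Lemma \ref{lem:pert}. Indeed, given nonzero functions $g_n$, apply that lemma with $\sigma=d$ to pairs witnessing that they are local. The resulting $u$ is a unit vector with $\|g_n-u\|=\|g_n\|+1$ for all $n$.
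\end{proof}

We turn to the vector-valued case.

\begin{thm}\label{thm:vector}
Let $M$ be a complete metric space and $Y\neq\{0\}$ a Banach space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lip(M,Y)$ has the BCP;
\item[(ii)] $\Lip(M)$ and $Y$ have the BCP;
\item[(iii)] $M$ is separable and $G$-connected, and $Y$ has the BCP.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): The space $\Lip(M,Y)$ is isometric to the space of operators $\cB(\cF(M),Y)$. It is proved in \cite[Section 3]{LLLZ} that, for nonzero $X$ and $Y$, the BCP of $\cB(X,Y)$ implies the BCP of $X^*$ and of $Y$.

(ii)$\Leftrightarrow$(iii) is Theorem \ref{thm:main}.

(iii)$\Rightarrow$(i): Take all positive rational multiples of the centers of a ball covering of $S_Y$. This gives a countable set $C\subset Y$ such that every $y\ne0$ satisfies $\|z-y\|<\|z\|$ for some $z\in C$. Let $D$ be a countable dense subset of $G$. For $(p,q)\in D$ and $j\ge2$, fix $g$ and $\delta$ as in Lemma \ref{lem:dent}. As centers we use the maps $Ng(\cdot)z$, with $N\in\N$ and $z\in C$. Their norms are $N\|z\|$.

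Let $F\in S_{\Lip(M,Y)}$. By Lemma \ref{lem:chain}(a), applied to a composition of $F$ with a functional, there is $(p,q)\in D$ with $y:=F[p,q]\ne0$. Choose $z\in C$ with $\eta:=\|z\|-\|z-y\|>0$, and $j\ge2$ with $1/j<\eta/2$. Take the corresponding $g$ and $\delta$, and choose $N\ge2$ with $N\delta\|z\|\ge2$.

Consider a pair $(a,b)$ of distinct points, ordered so that $s:=g[a,b]\ge0$. If $s>1-\delta$, then $m_{a,b}$ lies in the slice. The slice has diameter less than $1/j$, so $s\ge1/2$ and $\|F[a,b]-y\|\le\eta/2$. Thus $1\le Ns\le N$, and
\[
\|Nsz-F[a,b]\|\le(Ns-1)\|z\|+\|z-y\|+\frac\eta2\le N\|z\|-\frac\eta2 .
\]
If $s\le1-\delta$, then
\[
\|Nsz-F[a,b]\|\le N(1-\delta)\|z\|+1\le N\|z\|-1 .
\]
Hence $\|Ng(\cdot)z-F\|<N\|z\|$.
\end{proof}

Recall that $B_X$ is SCD if there is a sequence of slices such that every slice of $B_X$ contains one of them. For separable $X$, this is equivalent to $\bc(X^*)=1$ by \cite[Theorem A]{LMS}. For compact $M$, the next result is closely related to the description of the SCD points of $B_{\cF(M)}$ in \cite{LLMR}.

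\begin{cor}
Let $M$ be complete and separable. The following are equivalent:
\begin{enumerate}
\item[(i)] $B_{\cF(M)}$ is SCD;
\item[(ii)] $\lambda(G)=1$;
\item[(iii)] $B_{\cF(M)}$ is the closed convex hull of its denting points.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, (ii) holds if and only if $\bc(\Lip(M))=1$, which is (i). By Lemma \ref{lem:chain}(b), (ii) also says that $|f|_G=\|f\|$ for all $f$. This is (iii), by Lemma \ref{lem:dent} and the separation theorem.
\end{proof}

In Euclidean spaces the criterion applies to a large class of sets, which may contain many segments.

\begin{cor}\label{cor:null}
Let $M$ be a closed subset of the Euclidean space $\R^n$ whose affine hull is $\R^n$. If $M$ has Lebesgue measure zero, then $\Lip(M)$ has the BCP.
\end{cor}

\begin{proof}
Otherwise, by Theorem \ref{thm:main} and Lemma \ref{lem:chain}(a), there is $f\ne0$ with $|f|_G=0$. Let $x,y\in M$ with $f(x)\ne f(y)$, and let $J$ be the line segment joining them. The endpoints of each component of $J\setminus M$ form a gap. So $f|_{J\cap M}$ extends to a Lipschitz function $h$ on $J$ which is constant on each component. For every $t\in\R$, the derivative of $h$ vanishes on $J\setminus M$ and almost everywhere on $\{h=t\}$. Since $h$ is not constant,
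\begin{equation}\label{eq:seg}
\{z\in J\cap M:f(z)\ne t\}\ \text{ has positive length for every }t\in\R .
\end{equation}

We show by induction on $k\le n$ that there is an affine subspace $P$ of dimension $k$ such that $\{z\in P\cap M:f(z)\ne t\}$ has positive $k$-dimensional measure for every $t$. The case $k=1$ is \eqref{eq:seg}.

Suppose that $P$ has been found and $k<n$. Pick $a\in M\setminus P$. The set $E=\{z\in P\cap M:f(z)\ne f(a)\}$ has positive measure in $P$. Put $\Psi(z,s)=a+s(z-a)$, and apply \eqref{eq:seg} to the segment from $a$ to each $z\in E$. By Fubini's theorem, the Borel set
\[
\{(z,s)\in E\times(0,1):\Psi(z,s)\in M,\ f(\Psi(z,s))\ne t\}
\]
has positive measure for every $t$. The map $\Psi$ is a diffeomorphism of $P\times(0,1)$ onto an open subset of the affine hull of $P\cup\{a\}$. This completes the induction.

The case $k=n$ shows that $M$ has positive Lebesgue measure, a contradiction.
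\end{proof}

\begin{remark}
For $n=1$ the converse holds. Indeed, if $M$ has positive measure, then a primitive of the indicator function of $M$ is nonconstant on $M$ and has slope zero on all gaps.

For $n=2$ the converse fails. Let $M=K\times K$, where $K\subset\R$ is a Cantor set of positive measure, and let $|f|_G=0$. If $s$ and $t$ are the endpoints of a complementary interval of $K$, then each point of $K\times\{s\}$ forms a gap with each point of $K\times\{t\}$. So $f$ is constant on these rows, and by density it is constant on every row. The same holds for columns. Hence $f=0$, and $\Lip(M)$ has the BCP.
\end{remark}

\section{SBCP and UBCP over Compact Metric Spaces}

In this section $M$ is compact. The centers $Ng$ used above may have arbitrarily large norms. To obtain bounded radii we need pairs which are normed by functions whose slopes on short pairs are uniformly smaller.

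\begin{defn}
Let $0<c<1$, let $\sigma\le d$ be a pseudometric, and let $\varepsilon>0$. Charge a step $(x,y)$ the amount $d(x,y)-c\,\sigma(x,y)$ if $d(x,y)<\varepsilon$, and the amount $d(x,y)$ otherwise. Let $d_{c,\sigma,\varepsilon}(p,q)$ be the infimum of the costs of the chains from $p$ to $q$. A pair of distinct points is \textit{$(c,\sigma)$-stable} if
\[
\lim_{\varepsilon\to0}d_{c,\sigma,\varepsilon}(p,q)=d(p,q).
\]
The set of these pairs is denoted by $S(c,\sigma)$.
\end{defn}

Note that $d_{c,\sigma,\varepsilon}$ is a metric between $(1-c)d$ and $d$, and that it increases as $\varepsilon$ decreases.

\begin{lemma}\label{lem:centers}
Suppose that $S=S(c,\sigma)$ is nonempty. There is a countable set $W\subset\Lip(M)$ of functions of norm at most $1+2/c$ such that
\[
\sup_{w\in W}\big(\|w\|-\|w-f\|\big)\ge|f|_S\qquad\text{for every }f\in L(\sigma).
\]
\end{lemma}

\begin{proof}
Put $R=2/c$. Let $D$ be a countable dense subset of $S$. Since $C(M)$ is separable, there is a countable set $H\subset L(\sigma)$ which is dense in $L(\sigma)$ for the uniform norm. For $(p,q)\in D$ and $k\in\N$, let
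\[
g=d_{c,\sigma,1/k}(\cdot,q)-d_{c,\sigma,1/k}(0,q).
\]
Then $\|g\|\le1$. Let $W$ consist of all the functions $w=Rg+h$, with $g$ of this form and $h\in H$.

Fix $f\in L(\sigma)$. If $0<d(x,y)<1/k$, then
\[
(w-f)(x)-(w-f)(y)\le R\big(d(x,y)-c\,\sigma(x,y)\big)+2\sigma(x,y)=R\,d(x,y).
\]
If $d(x,y)\ge1/k$, then $(w-f)[x,y]\le R+2k\|h-f\|_\infty$. Since $\|w\|\ge w[p,q]$, we obtain
\[
\|w\|-\|w-f\|\ge h[p,q]-R\big(1-g[p,q]\big)-2k\|h-f\|_\infty .
\]
First choose $(p,q)\in D$ with $f[p,q]$ close to $|f|_S$. Next choose $k$ with $g[p,q]$ close to $1$, which is possible because the pair is stable. Finally choose $h$ uniformly close to $f$. The right-hand side is then as close to $|f|_S$ as we wish.
\end{proof}

\begin{lemma}\label{lem:attain}
Let $0\ne g\in\Lip(M)$. Suppose that there is $\varepsilon>0$ such that
\[
g[x,y]+c\|g\|\frac{\sigma(x,y)}{d(x,y)}\le\|g\|-\varepsilon\qquad\text{whenever }0<d(x,y)<\varepsilon .
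\]
Then $g[p,q]=\|g\|$ for some $(p,q)\in S(c,\sigma)$.
\end{lemma}

\begin{proof}
By the hypothesis, $\|g\|$ is the supremum of $g[x,y]$ over the compact set $\{(x,y):d(x,y)\ge\varepsilon\}$. So it is attained at some pair $(p,q)$. The hypothesis also shows that $(g(x)-g(y))/\|g\|$ is at most the cost of the step $(x,y)$, for every step. Summing along a chain from $p$ to $q$ gives $d(p,q)\le d_{c,\sigma,\varepsilon}(p,q)$. Hence $(p,q)$ is stable.
\end{proof}

\begin{thm}\label{thm:ubcp}
Let $M$ be a compact metric space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lip(M)$ has the UBCP;
\item[(ii)] $\lambda(S(c,d))<\infty$ for some $0<c<1$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): Let $S=S(c,d)$ and $0<\alpha<1/\lambda(S)$. By Lemma \ref{lem:chain}(b), $|f|_S>\alpha$ for every unit vector $f$. Take $W$ from Lemma \ref{lem:centers} with $\sigma=d$. The balls $B^\circ(w,\|w\|-\alpha)$, $w\in W$, cover the sphere and have bounded radii.

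(i)$\Rightarrow$(ii): After discarding the balls which miss the sphere, we have $\alpha>0$, $R<\infty$ and functions $g_n$ with $\alpha<\|g_n\|\le R$ such that
\[
S_{\Lip(M)}\subset\bigcup_nB^\circ(g_n,\|g_n\|-\alpha).
\]
Put $c=\alpha/R$ and $S=S(c,d)$. Let $I$ be the set of those $n$ for which there are pairs with $d(x_{n,k},y_{n,k})\to0$ and
\[
\liminf_{k\to\infty} g_n[x_{n,k},y_{n,k}]\ge\|g_n\|-\alpha .
\]
If $n\notin I$, then Lemma \ref{lem:attain} applies to $g_n$ with $\sigma=d$, because $c\|g_n\|\le\alpha$. Thus $|g_n|_S=\|g_n\|$.

Fix a unit vector $f$ and $0<\varepsilon<1$. Let $v$ be a unit vector satisfying \eqref{eq:v} for the pairs indexed by $n\in I$. Then $\|g_n-v\|\ge\|g_n\|-\alpha$ for $n\in I$. So for some $n\notin I$,
\[
\|g_n\|-\alpha>\|g_n-v\|\ge\|g_n\|-|v|_S .
\]
It follows that $|f|_S>(1-\varepsilon)\alpha$. By Lemma \ref{lem:chain}(b), $\lambda(S)\le1/\alpha$.
\end{proof}

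For the SBCP, an arbitrarily small positive slope on a stable pair is enough to cover a function. The functions left uncovered are Lipschitz for a smaller pseudometric, and for that pseudometric more pairs may be stable. So the construction can be repeated.

\begin{thm}\label{thm:sbcp}
Let $M$ be a compact metric space. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lip(M)$ has the SBCP;
\item[(ii)] there is $0<c<1$ such that every nonzero pseudometric $\sigma\le d$ satisfies $\sigma(p,q)>0$ for some $(p,q)\in S(c,\sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): We define a decreasing family of pseudometrics $\sigma_\xi$, $\xi<\omega_1$. Put $\sigma_0=d$, and take the pointwise infimum at limit ordinals. Given $\sigma_\xi$, let the steps in $S(c,\sigma_\xi)$ be free and charge any other step $(x,y)$ the amount $\sigma_\xi(x,y)$. Let $\sigma_{\xi+1}$ be the infimum of the resulting costs of chains. Then $\sigma_{\xi+1}$ vanishes on $S(c,\sigma_\xi)$, and
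\begin{equation}\label{eq:succ}
f\in L(\sigma_\xi)\ \text{ and }\ |f|_{S(c,\sigma_\xi)}=0\quad\Longrightarrow\quad f\in L(\sigma_{\xi+1}).
\end{equation}

Each $\sigma_\xi$ is continuous, being dominated by $d$. At each point of a countable dense subset of $M\times M$, the values form a nonincreasing $\omega_1$-sequence of reals, which is eventually constant. Hence $\sigma_{\theta+1}=\sigma_\theta$ for some countable ordinal $\theta$. By (ii), $\sigma_\theta=0$.

Let $f$ be a unit vector. Then $f\in L(\sigma_0)\setminus L(\sigma_\theta)$. The least ordinal $\zeta$ with $f\notin L(\sigma_\zeta)$ cannot be a limit, so $\zeta=\xi+1$ for some $\xi<\theta$. By \eqref{eq:succ}, $|f|_{S(c,\sigma_\xi)}>0$. If $W_\xi$ is the set given by Lemma \ref{lem:centers} for $\sigma_\xi$, then $\|w-f\|<\|w\|$ for some $w\in W_\xi$. The union of the sets $W_\xi$, $\xi<\theta$, is countable and is bounded by $1+2/c$. This proves (i).

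(i)$\Rightarrow$(ii): There are $R>1$ and functions $g_n$ with $0<\|g_n\|\le R$ such that the balls $B^\circ(g_n,\|g_n\|)$ cover the sphere. Put $c=1/R$. Suppose that a nonzero pseudometric $\sigma\le d$ vanishes on $S(c,\sigma)$. Let $I$ be the set of those $n$ for which there are pairs with $d(x_{n,k},y_{n,k})\to0$ and
\[
\liminf_{k\to\infty}\Big(g_n[x_{n,k},y_{n,k}]+\frac{\sigma(x_{n,k},y_{n,k})}{d(x_{n,k},y_{n,k})}\Big)\ge\|g_n\| .
\]
Apply Lemma \ref{lem:pert} to these pairs and to the nonzero function $f=\sigma(\cdot,0)$. We get a nonzero $u\in L(\sigma)$ with $\|g_n-u\|\ge\|g_n\|$ for all $n\in I$.

If $n\notin I$, then Lemma \ref{lem:attain} applies to $g_n$, because $c\|g_n\|\le1$. So $g_n[p,q]=\|g_n\|$ for some $(p,q)\in S(c,\sigma)$. Since $\sigma(p,q)=0$, we have $u[p,q]=0$, and again $\|g_n-u\|\ge\|g_n\|$.

By convexity, $\|g_n-tu\|\ge\|g_n\|$ for all $n$ and all $t\ge1$. Since $0<\|u\|\le1$, the unit vector $u/\|u\|$ is not covered. This is a contradiction.
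\end{proof}

We finish with three examples.

\begin{example}\label{ex:point}
\textit{The SBCP with index $0$.} Let $M=([0,1]\times\{0\})\cup\{a\}$ in the Euclidean plane, where $a=(0,1)$. The slopes of $d(\cdot,a)$ on the segment are at most $1/\sqrt2<3/4$, and every step of length less than $1$ lies in the segment. So the increment of $d(\cdot,a)$ along any step is at most its cost when $c=1/4$ and $\varepsilon\le1$. Thus every pair $(a,x)$ with $x\ne a$ is $(1/4,\sigma)$-stable for every $\sigma\le d$. A pseudometric vanishing on all these pairs is zero. By Theorem \ref{thm:sbcp}, $\Lip(M)$ has the SBCP.

On the other hand, every gap has length at least $1$. Nearby points of the segment then show that $\lambda(G)=\infty$. Hence $\bc(\Lip(M))=0$, and the UBCP fails.
\end{example}

\begin{example}
\textit{Index $1$ without the SBCP.} Let $A_n$ be an arc of length $1/n$ of the unit circle, with the chordal metric. Glue these arcs at one endpoint $0$, and put $d(x,y)=d(x,0)+d(0,y)$ for points of different arcs. The resulting space $M$ is compact. Any two distinct points of one arc form a gap. So $\lambda(G)=1$ and $\bc(\Lip(M))=1$.

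Given $0<c<1$, choose $n$ so large that $(1-c)\ell(x,y)<d(x,y)$ for all distinct $x,y\in A_n$, where $\ell$ denotes arc length. Let $r:M\to A_n$ be the retraction which sends the other arcs to $0$, and put $\sigma(x,y)=d(rx,ry)$. If $\sigma(p,q)>0$, then
\[
d(p,q)=d(p,rp)+d(rp,rq)+d(rq,q).
\]
Following $A_n$ from $rp$ to $rq$ in short steps shows that, for every $\varepsilon>0$,
\[
d_{c,\sigma,\varepsilon}(p,q)\le d(p,rp)+(1-c)\ell(rp,rq)+d(rq,q)<d(p,q).
\]
The middle term does not depend on $\varepsilon$, so $(p,q)$ is not $(c,\sigma)$-stable. By Theorem \ref{thm:sbcp}, $\Lip(M)$ fails the SBCP.
\end{example}

\begin{example}\label{ex:index}
\textit{The UBCP with any index in $(0,1]$.} Fix $L\ge1$. For each closed dyadic interval $J\subset[0,1]$, add to $[0,1]$ an isolated point $a_J$. Join $a_J$ to the two endpoints of $J$ by edges of length $L|J|/2$, and give $M=[0,1]\cup\{a_J\}_J$ the shortest path metric. Since $L\ge1$, distances in $[0,1]$ are unchanged. For $t\in[0,1]$ and $J\ne J'$,
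\begin{align*}
d(a_J,t)&=\tfrac L2|J|+\dist(t,\partial J),\\
d(a_J,a_{J'})&=\tfrac L2(|J|+|J'|)+\dist(\partial J,\partial J').
\end{align*}
The space $M$ is compact. Its gaps are exactly the pairs formed by some $a_J$ and an endpoint of $J$.

Up to an arbitrarily small length, every subinterval of $[0,1]$ is a finite union of consecutive dyadic intervals. Each such interval $J$ can be crossed by two gaps of total length $L|J|$. Hence $\lambda(G)\le L$. The function $f$ which is the identity on $[0,1]$ and sends $a_J$ to the midpoint of $J$ satisfies $\|f\|=1$ and $|f|_G=1/L$. So $\lambda(G)=L$, and $\bc(\Lip(M))=1/L$.

The first step of any chain starting at $a_J$ has length at least $L|J|/2$, and it is not discounted when $\varepsilon$ is small. Therefore $G\subset S(c,d)$ for every $c$. By Theorem \ref{thm:ubcp}, $\Lip(M)$ has the UBCP.
\end{example}

Theorem \ref{thm:main}, together with Examples \ref{ex:point} and \ref{ex:index} and the length space $[0,1]$, gives the range of the index.

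\begin{cor}
The possible values of $\bc(\Lip(M))$ are exactly $-1$ and the numbers in $[0,1]$. Each of them is attained by a compact metric space.
\end{cor}

\end{document}
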